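\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Channel Skewness from the Berry--Esseen Theorem\\ and Linear Programming Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yavas, Kostina, and Effros bounded the third-order term in the optimal code size of a nonsingular discrete memoryless channel for error probabilities that stay sub-exponentially close to, or away from, zero and one. This paper gives a short proof of their achievability and converse theorems. Its only limit theorem is the Berry--Esseen theorem. The converse uses three product output distributions, found by linear programming duality, and does not count types. The proof also closes the gap between the two theorems and so determines the channel skewness. Each of the original statements needs a proviso that excludes certain degenerate channels. We show this by example and prove corrected bounds for those channels.
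\end{abstract}

\section{Introduction}
Let $M^*(n,\epsilon)$ be the largest number of messages that $n$ uses of a discrete memoryless channel (DMC) can carry with average error probability at most $\epsilon$. With $C$ the capacity, $V_\epsilon$ the $\epsilon$-dispersion, and $Q$ the Gaussian tail function, the error of the normal approximation is
\begin{align}
\zeta(n,\epsilon)\triangleq\log M^*(n,\epsilon)-nC+\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon).
\end{align}
We study $\zeta(n,\epsilon_n)$ along \emph{small-to-moderate deviations (SMD)} sequences, those with $Q^{-1}(\epsilon_n)=o(\sqrt n)$. Throughout,
\begin{align}
t\triangleq Q^{-1}(\epsilon_n),\qquad r\triangleq 1+|t|^3/\sqrt n .
\end{align}

\subsection{Literature Review}
For fixed $\epsilon$, the estimate $\zeta=O(\log n)$ is due to Strassen \cite{strassen}; see also \cite{ppv,hayashi}. For nonsingular channels with positive dispersion, Polyanskiy \cite{thesis} and Tomamichel and Tan \cite{tt} prove the two halves of $\zeta=\frac12\log n+O(1)$. Moulin \cite{moulin} bounds the constant term under a non-lattice assumption. For $\epsilon_n\to0$ sub-exponentially, $\zeta=o(t\sqrt n)$ is shown in \cite{awmod,pv}.

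The main result of Yavas, Kostina, and Effros \cite[Th.~1--2]{yke} states that, for a nonsingular DMC with $V_{\min}>0$ and any SMD sequence,
\begin{align}
\zeta(n,\epsilon_n)&\ge\tfrac12\log n+\underline S\,t^2-O(r),\label{eq:ykeA}\\
\zeta(n,\epsilon_n)&\le\tfrac12\log n+\overline S\,t^2+O(r).\label{eq:ykeC}
\end{align}
The constants are recalled in \eqref{eq:Slow}--\eqref{eq:Sup}. They bound the \emph{channel skewness}, defined in \cite{yke} as $\lim_{\epsilon\to0}\liminf_{n}(\zeta(n,\epsilon)-\frac12\log n)/Q^{-1}(\epsilon)^2$. The proof in \cite{yke} builds on \cite{moulin}, and we know of no other.

\subsection{Contributions of This Work}
\begin{itemize}
\item We prove bounds of the form \eqref{eq:ykeA}--\eqref{eq:ykeC} with one constant $S$ on both sides, and we derive \eqref{eq:ykeA}--\eqref{eq:ykeC} from them. Table~\ref{tab} lists what the proof replaces. It uses no lemma of \cite{yke} or \cite{moulin}.
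\item As printed, \eqref{eq:ykeA} and \eqref{eq:ykeC} are false for some degenerate channels. The lower bound can fail when only singular input distributions attain $\underline S$. The upper bound can fail when a letter meets the capacity condition with equality but no dispersion-achieving distribution uses it. We prove both bounds in all other cases, prove corrected bounds in these two, and give a counterexample for each.
\end{itemize}
We do not treat the fourth-order, hypothesis testing, or Gaussian results of \cite{yke}.

\begin{table}[ht]
\caption{Ingredients of the two proofs}\label{tab}
\centering
\begin{tabular}{lll}
\textbf{Step} & \textbf{In \cite{yke}} & \textbf{Here}\\ \hline
Quantiles & Cram\'er--Petrov series \cite{petrov} and its inversion & Berry--Esseen after tilting\\
Competing codewords & Bivariate strong large deviations \cite{cs}, and a lattice version & Berry--Esseen in one dimension\\
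Output distributions & One perturbed distribution, and one per type & Three distributions\\
Far-from-optimal codewords & Quadratic decay of mutual information \cite{cao}, five cases & One scalar inequality
\end{tabular}
\end{table}

Several ingredients are borrowed. Perturbing the optimal input and output distributions is Moulin's idea \cite{moulin}. Our bound on random codes is the refined union bound of Scarlett, Martinez, and Guill\'en i F\`abregas \cite{smg}, which combines Gallager's tilting \cite{gallager} with the argument of \cite[Lemma~47]{ppv} and \cite{thesis}; see also \cite{awrc,ef}. The one-shot converse is that of \cite{hayashi,ppv,tt}. Tilting followed by a normal approximation goes back to Cram\'er, and Nakibo\u{g}lu \cite{nak} uses it to simplify refined sphere packing bounds. Lemma~\ref{lem:quant} is a quantile estimate of the classical kind \cite{kmt}, proved with the signed root of \cite{lr}. To our knowledge, the three-distribution converse, the formula for $S$, and the counterexamples are new.

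Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. The appendices contain the proof of Lemma~\ref{lem:quant} and the counterexamples.

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Notation}
The channel $W$ has finite alphabets $\mc X$ and $\mc Y$ and rows $W_x$, and every output is reachable. Logarithms are natural, and $\phi$ is the standard Gaussian density. Put $s=-1$ if $\epsilon_n<\frac12$ and $s=1$ otherwise. By treating two subsequences, we may assume that $s$ does not depend on $n$. We write $V=V_{\epsilon_n}$, assume $V>0$, and set
\begin{align}
\lambda\triangleq-\frac{t}{\sqrt{nV}}=s|\lambda|,\quad\text{so that}\quad n\lambda V=-t\sqrt{nV},\quad n\lambda^2V=t^2,\quad n|\lambda|^3=O(r).
\end{align}
Implied constants, and the positive constants $c$ and $K$, depend only on $W$. All estimates are for $n$ large and $|\lambda|$ small.

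\subsection{Definitions Related to the Optimal Input Distributions}
The capacity-achieving output distribution $q^*$ is unique and positive \cite[Sec.~4.5]{gallager}. For functions on $\mc Y$, let $\ip fg=\sum_y q^*(y)f(y)g(y)$, with norm $\|\cdot\|$, and let $\mc H=\{f:\ip 1f=0\}$. Put $w_x=W_x/q^*$, so that $\ip{w_x}f$ is the mean of $f$ under $W_x$.

Let $D_x$, $V_x$, and $T_x$ be the mean, variance, and third central moment of $\imath(x;Y)\triangleq\log w_x(Y)$ under $W_x$. Then $D_x\le C$ for all $x$, and we set $\mc X^\dagger=\{x:D_x=C\}$. For $\mc A\subseteq\mc X$, let $\mc P(\mc A)$ be the set of distributions $P$ supported on $\mc A$ with $PW=q^*$. The capacity-achieving input distributions form the set $\mc P(\mc X^\dagger)$ \cite[Th.~4.5.1]{gallager}, and the dispersion is defined by
\begin{align}
sV=\max_{P\in\mc P(\mc X^\dagger)}\ s\sum_xP(x)V_x .\label{eq:V}
\end{align}
For $s=-1$ this value of $V$ is called $V_{\min}$. Let $\mc P^*$ be the set of maximizers, and let $\mc X^*$ be the union of their supports.

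For $P\in\mc P^*$ and $(X,Y)\sim P\times W$, the variable $\imath=\imath(X;Y)$ has mean $C$, variance $V$, and third central moment $T(P)=\sum_xP(x)T_x$. Define
\begin{align}
m_P(y)\triangleq\E[\imath\mid Y=y]-C,\qquad\eta(P)\triangleq\|m_P\|^2/V .
\end{align}
Then $m_P\in\mc H$ is affine in $P$, and $\E\Var[\imath\mid Y]=(1-\eta(P))V$. We call $P$ \emph{nonsingular} if $\eta(P)<1$. As in \cite{yke}, the channel is nonsingular if some $P\in\mc P^*$ is.

The constants in \eqref{eq:ykeA}--\eqref{eq:ykeC} are
\begin{align}
\underline S&=\max_{P\in\mc P^*}\Big\{\frac{T(P)}{6V}+A_0(P)+\frac{1-\eta(P)}{2(1+\eta(P))}\Big\},\label{eq:Slow}\\
\overline S&=\max_{P\in\mc P^*}\Big\{\frac{T(P)}{6V}+A_0(P)+\frac12-A_1(P)\Big\}.\label{eq:Sup}
\end{align}
Here $A_0=\mb v^\top\tilde{\mathsf J}\mb v/(8V)$ and $A_1=\bar{\mb v}^\top\tilde{\mathsf J}\bar{\mb v}/(8V)$, where, for $x,x'\in\mc X^*$,
\begin{align*}
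\mathsf J_{x,x'}=\ip{w_x}{w_{x'}},\qquad
\tilde{\mathsf J}=\mathsf J^+-\frac{\mathsf J^+\mb 1\mb 1^\top\mathsf J^+}{\mb 1^\top\mathsf J^+\mb 1},\qquad
\bar v_x=\sum_{x''}P(x'')\frac{\partial V(W_{x''}\|PW)}{\partial P(x)},\qquad v_x=V_x+\bar v_x .
\end{align*}
The matrix $\mathsf J^+$ is the pseudo-inverse of $\mathsf J$, and $V(\cdot\|\cdot)$ is the variance of the log-likelihood ratio.

\subsection{Two Standard Facts}
\emph{Berry--Esseen theorem} \cite[Sec.~XVI.5]{feller}. Let $Z$ be a sum of independent variables, with variance $\sigma^2>0$, whose third absolute central moments add up to at most $B\sigma^2$. Let $N$ be Gaussian with the same mean and variance. Their distribution functions differ by at most $6B/\sigma$. Integrating by parts,
\begin{align}
|\E\psi(Z)-\E\psi(N)|\le 6B\,\mathrm{TV}(\psi)/\sigma\label{eq:BE}
\end{align}
for every $\psi$ of finite total variation $\mathrm{TV}(\psi)$.

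\emph{Linear programming duality.} If $\mc P(\mc A)\neq\emptyset$, then for any reals $(h_x)_{x\in\mc A}$ there is $g\in\mc H$ with
\begin{align}
h_x-\ip{w_x}g\le\max_{P\in\mc P(\mc A)}\sum_{x'}P(x')h_{x'}\qquad\text{for all }x\in\mc A.\label{eq:LP}
\end{align}
Indeed, the dual program minimizes $\ip1\varphi$ subject to $\ip{w_x}\varphi\ge h_x$ on $\mc A$. Take $g=\varphi-\ip1\varphi$ for an optimal $\varphi$.

Applying \eqref{eq:LP} to \eqref{eq:V}, with $h_x=sV_x/2$ and $f=sg$, shows that the polyhedron
\begin{align}
\mc F\triangleq\big\{f\in\mc H:\ s\big(V_x-V-2\ip{w_x}f\big)\le0\ \text{ for all }x\in\mc X^\dagger\big\}\label{eq:F}
\end{align}
is nonempty. For $f\in\mc F$, let $\mc X_f\subseteq\mc X^\dagger$ be the set of letters whose constraint is tight. The constraints, averaged over $P\in\mc P(\mc X^\dagger)$, have left side $s(\sum_xP(x)V_x-V)$. Hence
\begin{align}
\mc P^*=\mc P(\mc X_f),\quad\text{and in particular}\quad\mc X^*\subseteq\mc X_f .\label{eq:slack}
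\end{align}

\section{Main Results}\label{sec:main}
For $P\in\mc P^*$, define
\begin{align}
A(P)\triangleq\frac1{2V}\min_{f\in\mc F}\|f-m_P\|^2,\qquad
S(P)\triangleq\frac{T(P)}{6V}+A(P)+\frac{1-\eta(P)}2,\qquad
S\triangleq\max_{P\in\mc P^*}S(P).
\end{align}

\begin{theorem}[Achievability]\label{thm:A}
Let $V_{\min}>0$ and let $\epsilon_n$ be an SMD sequence. Uniformly over nonsingular $P\in\mc P^*$,
\begin{align}
\zeta(n,\epsilon_n)\ge\tfrac12\log\big(n(1-\eta(P))\big)+S(P)\,t^2-O(r).
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{theorem}[Converse]\label{thm:C}
Let $V_{\min}>0$ and let $\epsilon_n$ be an SMD sequence. Then
\begin{align}
\zeta(n,\epsilon_n)\le\tfrac12\log n+S\,t^2+O(r).
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:conv}.
\end{IEEEproof}

The next theorem combines these bounds and recovers those of \cite{yke}.

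\begin{theorem}\label{thm:cmp}
Let $W$ be nonsingular with $V_{\min}>0$, and let $\epsilon_n$ be an SMD sequence.
\begin{enumerate}
\item[(i)] We have $\zeta(n,\epsilon_n)=\frac12\log n+St^2+O(r+\log(1+|t|))$. The term $\log(1+|t|)$ can be dropped if a nonsingular $P$ attains $S$. In particular, the channel skewness equals $S$, evaluated with $s=-1$.
\item[(ii)] We have $\underline S\le S$. The bound \eqref{eq:ykeA} holds unless $\underline S=S$ and every maximizer in \eqref{eq:Slow} is singular. In that case it holds after subtracting $\log(1+|t|)$.
\item[(iii)] If $\mc X^\dagger=\mc X^*$, then $S\le\overline S$ and \eqref{eq:ykeC} holds. In general, both statements hold once $A_0$ is replaced by $A$ in \eqref{eq:Sup}.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:cmp}.
\end{IEEEproof}

The exception in (ii) cannot occur if $\mc P^*$ is a single point or if $W$ has positive entries. Appendix~\ref{app:ex} shows that neither the proviso in (ii) nor the one in (iii) can be removed. The gain over $\underline S$ comes partly from tilting the decoding metric, whose usefulness in this regime is raised as a question in \cite{yke}.

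\section{Proofs of Theorems \ref{thm:A}--\ref{thm:cmp}}\label{sec:proofs}
\subsection{A Quantile Estimate}
Call a random variable $\xi$ \emph{$B$-regular} if, for each $|\theta|\le\frac12$, its law tilted by $e^{\theta\xi}$ exists and has third and fourth absolute central moments at most $B$ times its variance. A variable with $|\xi|\le b$ is $(2b+4b^2)$-regular. The negative of a standard exponential variable is also regular, since its tilts are negatives of exponential variables with rates in $[\frac12,\frac32]$.

\begin{lemma}\label{lem:quant}
Let $Z$ be a sum of at most $n+1$ independent $B$-regular variables, with mean $\mu$, variance $\sigma^2$, and third central moment $\kappa$. For $|t|\le\sqrt n$, put
\begin{align}
z=\mu-t\sigma+\frac{\kappa}{6\sigma^2}t^2,\qquad
\Delta=K\Big(1+\frac{|t|^3}{1+|t|+\sigma}\Big),\qquad
\delta=\frac{\phi(t)}{5\sqrt n},
\end{align}
where $\kappa/\sigma^2$ is read as $0$ if $\sigma=0$. For a suitable $K$ depending only on $B$,
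\begin{align}
\Prob{Z\le z-\Delta}\le Q(t)-\delta,\qquad\Prob{Z\le z+\Delta}\ge Q(t)+\delta .\label{eq:quant}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:quant}.
\end{IEEEproof}
Note that $|\kappa|\le B\sigma^2$, that $\Delta=O(1+t^2)$ always, and that $\Delta=O(r)$ if $\sigma^2\ge nV/2$.

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:ach}
Fix $P$ and write $\eta=\eta(P)$.

\subsubsection{Input distribution}
Let $f$ be the point of $\mc F$ nearest to $m_P$, and let $u=f-m_P$. The optimality condition for projection onto a polyhedron gives
\begin{align}
u=s\sum_{x\in\mc X_f}\nu_x(w_x-1),\qquad\nu_x\ge0 .
\end{align}
By Carath\'eodory's theorem we may use linearly independent vectors $w_x-1$, so $\nu$ is bounded uniformly in $P$. Put
\begin{align}
P'=\Big(1-|\lambda|\sum_x\nu_x\Big)P+|\lambda|\nu .
\end{align}
This is a distribution with $P'\ge P/2$ and $P'W=q^*(1+\lambda u)$. By \eqref{eq:slack}, it is supported on $\mc X_f$.

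\subsubsection{Error analysis}
Draw $M$ independent codewords from $(P')^n$, and decode by maximizing the sum over positions of
\begin{align}
\jmath(x;y)\triangleq\log\frac{W(y|x)^{1+\lambda}}{\sum_{x'}P'(x')W(y|x')^{1+\lambda}} .
\end{align}
This metric is bounded on the pairs with $W(y|x)>0$. Let $Z$ be the score of the transmitted codeword, and let $\pi(\mb y,a)$ be the probability that an independent codeword scores at least $a$ against the output $\mb y$. By the union bound, the average error probability is at most $\E\min\{1,(M-1)\pi(\mb Y,Z)\}$.

For each $y$, $p(x|y)=P'(x)e^{\jmath(x;y)}$ is a distribution on $\mc X$. Let $\bar Z$ be the score of a word drawn from $\prod_ip(\cdot|y_i)$, and let $\sigma_{\mb y}^2$ be its variance. The function $v\mapsto e^{-v}1\{v\ge a\}$ has integral $e^{-a}$ and total variation $2e^{-a}$, so \eqref{eq:BE} gives
\begin{align}
\pi(\mb y,a)=\E\big[e^{-\bar Z}1\{\bar Z\ge a\}\big]\le Ke^{-a}/\sigma_{\mb y}.
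\end{align}

Under $P\times W$, some output $y_0$ has $\Var[\imath\mid Y=y_0]\ge(1-\eta)V$. Now $p(x|y_0)\ge cP(x)w_x(y_0)$, and $\jmath(\cdot;y_0)$ equals $(1+\lambda)\imath(\cdot;y_0)$ plus a constant. Each occurrence of $y_0$ therefore adds at least $c(1-\eta)$ to $\sigma^2_{\mb y}$. By Hoeffding's inequality, $y_0$ occurs at least $nq^*(y_0)/2$ times, except with probability $e^{-cn}\le\delta$.

Hence, for any $\gamma$ and a small enough $c$, there is a code with $M=\lceil c\,e^{\gamma}\sqrt{n(1-\eta)}\,\rceil$ messages and error probability at most
\begin{align}
\E\min\{1,e^{\gamma-Z}\}+\delta=\Prob{Z-\xi\le\gamma}+\delta,\label{eq:rc}
\end{align}
where $\xi$ is an independent standard exponential variable.

\subsubsection{Moments}
We work under $P'\times W$. On $\mc X_f$ we have $D_x=C$ and $V_x=V+2\ip{w_x}f$. So $\imath$ has mean $C$ and variance $V+2\lambda\ip uf$, and its covariance with $u(Y)$ is $\ip u{m_P}+O(|\lambda|)$. The information density of $P'$ is $\imath'=\imath-\log(1+\lambda u(Y))$. Since $Y\sim q^*(1+\lambda u)$ and $f-m_P=u$,
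\begin{align}
\E\imath'=C-\tfrac12\lambda^2\|u\|^2+O(|\lambda|^3),\qquad\Var\imath'=V+2\lambda\|u\|^2+O(\lambda^2).
\end{align}
Next,
\begin{align}
\jmath=(1+\lambda)\imath'-\log\E[e^{\lambda\imath'}\mid Y]
=\imath'+\lambda\big(\imath'-\E[\imath'\mid Y]\big)-\tfrac12\lambda^2\Var[\imath'\mid Y]+O(|\lambda|^3).
\end{align}
The variable $\imath'-\E[\imath'\mid Y]$ has mean zero, and its covariance with $\imath'$ is $\E\Var[\imath'\mid Y]=(1-\eta)V+O(|\lambda|)$. With $\alpha=\|u\|^2+(1-\eta)V$, we get
\begin{align}
\E\jmath=C-\tfrac12\lambda^2\alpha+O(|\lambda|^3),\qquad\Var\jmath=V+2\lambda\alpha+O(\lambda^2).
\end{align}
The third central moment of $\jmath$ is $T(P)+O(|\lambda|)$.

Apply Lemma~\ref{lem:quant} to $Z-\xi$. The term $\xi$ changes each of the three cumulants by $O(1)$, so
\begin{align}
z=nC-\frac{\alpha}{2V}t^2-t\sqrt{nV}\Big(1+\frac{\lambda\alpha}V\Big)+\frac{T(P)}{6V}t^2+O(r)
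=nC-t\sqrt{nV}+S(P)t^2+O(r).
\end{align}
The last step uses $-t\sqrt{nV}\lambda=t^2$ and $S(P)=T(P)/(6V)+\alpha/(2V)$. With $\gamma=z-\Delta$, the bound \eqref{eq:rc} is at most $\epsilon_n$, and the theorem follows.\hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:conv}
Put $\Gamma=(S-\frac12)V$. We first construct output distributions that satisfy a single inequality for every input letter.

\begin{lemma}\label{lem:center}
There are $f,g\in\mc H$ with the following property. Let $q_\theta\propto q^*\exp(\theta f+\theta^2g)$, and let $D_x(\theta)$, $V_x(\theta)$, and $T_x(\theta)$ be the mean, variance, and third central moment of $\log(W_x/q_\theta)$ under $W_x$. For all $x\in\mc X$ and all small $\theta$ with $s\theta\ge0$,
\begin{align}
D_x(\theta)+\frac\theta2V_x(\theta)+\frac{\theta^2}6T_x(\theta)\le C+\frac\theta2V+\theta^2\Gamma+O(|\theta|^3).\label{eq:center}
\end{align}
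\end{lemma}

Up to $O(|\theta|^3)$, the left side is the R\'enyi divergence of order $1+\theta$. Thus $q_\theta$ plays the part of the R\'enyi center in the sphere packing bound \cite{renyi}.

\begin{IEEEproof}
Let $G(P,f)=\frac16T(P)-\ip{m_P}f+\frac12\|f\|^2$. Completing the square gives
\begin{align}
\min_{f\in\mc F}G(P,f)=\big(S(P)-\tfrac12\big)V .\label{eq:G}
\end{align}
The function $G$ is affine in $P$ and convex in $f$, and the minimizers in \eqref{eq:G} lie in a fixed ball. The minimax theorem for compact convex sets \cite[Cor.~37.6.2]{rock} gives $f\in\mc F$ with $\max_{P\in\mc P^*}G(P,f)=\Gamma$.

Put $h_x=\frac16T_x-\Cov_{W_x}(\imath,f)+\frac12\|f\|^2$, so that $\sum_xP(x)h_x=G(P,f)$ for $P\in\mc P^*$. By \eqref{eq:slack} and \eqref{eq:LP}, there is $g\in\mc H$ with $h_x-\ip{w_x}g\le\Gamma$ on $\mc X_f$.

Since $f$ and $g$ have mean zero under $q^*$,
\begin{align*}
\log(W_x/q_\theta)=\imath-\theta f-\theta^2g+\tfrac12\theta^2\|f\|^2+O(|\theta|^3).
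\end{align*}
The left side of \eqref{eq:center} is therefore
\begin{align}
D_x+\theta\big(\tfrac12V_x-\ip{w_x}f\big)+\theta^2\big(h_x-\ip{w_x}g\big)+O(|\theta|^3).
\end{align}
Compare this with the right side, term by term. If $x\notin\mc X^\dagger$, the constant term is strictly smaller. If $x\in\mc X^\dagger\setminus\mc X_f$, the constant terms agree and, for $\theta\ne0$, the linear term is strictly smaller by \eqref{eq:F}. If $x\in\mc X_f$, both of these terms agree and the quadratic term is no larger.
\end{IEEEproof}

\subsubsection{Reduction to one codeword}
For a word $\mb x$ and $\mb Y\sim W^n(\cdot|\mb x)$, let $L_\theta=\log\big(W^n(\mb Y|\mb x)/q_\theta^n(\mb Y)\big)$. We claim that there is a threshold
\begin{align}
\gamma=n(C+\lambda V+\lambda^2\Gamma)+O(r)\label{eq:gamma}
\end{align}
such that every $\mb x$ has some $\theta\in\{0,\lambda,3\lambda\}$ with $\Prob{L_\theta\le\gamma}\ge\epsilon_n+\delta$.

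The claim implies the theorem. A codeword $\mb x$ with decoding set $\mc D$ is decoded correctly with probability
\begin{align}
W^n(\mc D|\mb x)\le\Prob{L_\theta>\gamma}+e^\gamma q_\theta^n(\mc D)\le1-\epsilon_n-\delta+e^\gamma\big(q_0^n+q_\lambda^n+q_{3\lambda}^n\big)(\mc D).\label{eq:oneshot}
\end{align}
The decoding sets are disjoint, so averaging over the $M$ messages gives $M\le3e^\gamma/\delta$. Finally, $\log(1/\delta)=\frac12t^2+\frac12\log n+O(1)$ and $n\lambda^2\Gamma=(S-\frac12)t^2$.

\subsubsection{Proof of the claim}
Let $n\mu_\theta$, $n\sigma_\theta^2$, and $n\kappa_\theta$ be the first three cumulants of $L_\theta$. Averaging \eqref{eq:center} over the letters of $\mb x$ gives
\begin{align}
\mu_\theta+\frac\theta2\sigma_\theta^2+\frac{\theta^2}6\kappa_\theta\le C+\frac\theta2V+\theta^2\Gamma+O(|\theta|^3).\label{eq:avg}
\end{align}
By Lemma~\ref{lem:quant}, it suffices to find $\theta$ with $z_\theta+\Delta\le\gamma$, where
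\begin{align}
\frac{z_\theta}n=\mu_\theta+\lambda\sqrt V\sigma_\theta+\lambda^2\frac{V\kappa_\theta}{6\sigma_\theta^2}.
\end{align}
Put $d=\sigma_0/\sqrt V$. The difference $L_\theta-L_0$ is a sum of $n$ independent terms of size $O(|\theta|)$. The triangle inequality for standard deviations then gives $\sigma_\theta=d\sqrt V+O(|\theta|)$. Let $K_*$ be a constant, fixed below.

\textbf{Case 1:} $|1-d|\ge K_*|\lambda|$. For $\theta\in\{0,3\lambda\}$, \eqref{eq:avg} gives $\mu_\theta\le C+\frac\theta2V(1-d^2)+O(\lambda^2)$. Hence
\begin{align}
\frac{z_\theta}n\le C+\lambda V+V(1-d)\Big(\theta\,\frac{1+d}2-\lambda\Big)+O(\lambda^2).
\end{align}
The third term equals $-V\lambda(1-d)$ for $\theta=0$, and $V\lambda(1-d)\frac{1+3d}2$ for $\theta=3\lambda$. One of these is at most $-\frac12V|\lambda||1-d|$. For that $\theta$,
\begin{align*}
z_\theta+\Delta\le n(C+\lambda V)-\tfrac12K_*t^2+O(1+t^2),
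\end{align*}
and the implied constant does not depend on $K_*$. Fix $K_*$ so large that the right side is at most $n(C+\lambda V+\lambda^2\Gamma)+O(1)$.

\textbf{Case 2:} $|1-d|<K_*|\lambda|$. Take $\theta=\lambda$. Now $\sigma_\lambda=\sqrt V+O(|\lambda|)$, so $\sqrt V\sigma_\lambda=\frac12(V+\sigma_\lambda^2)+O(\lambda^2)$ and $\Delta=O(r)$. By \eqref{eq:avg},
\begin{align}
\frac{z_\lambda}n=\mu_\lambda+\frac\lambda2\sigma_\lambda^2+\frac{\lambda^2}6\kappa_\lambda+\frac\lambda2V+O(|\lambda|^3)\le C+\lambda V+\lambda^2\Gamma+O(|\lambda|^3).
\end{align}
Both estimates are uniform in $\mb x$, which proves the claim.\hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:cmp}}\label{sec:cmp}
We first express $A_0$ and $A_1$ in our notation. Let $\Pi$ be the orthogonal projection onto the span of $\{w_x:x\in\mc X^*\}$, which contains the constant $1$. Since $\mathsf J$ is the Gram matrix of these functions, vectors $b_x=\ip{w_x}\varphi$ and $b'_x=\ip{w_x}{\varphi'}$ satisfy $\mb b^\top\mathsf J^+\mb b'=\ip{\Pi\varphi}{\Pi\varphi'}$. Therefore
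\begin{align*}
\mb b^\top\tilde{\mathsf J}\mb b=\|\Pi\varphi\|^2-\ip1\varphi^2 .
\end{align*}
Differentiation gives $\bar v_x=-2\E[(\imath-C)w_x(Y)]=-2\ip{w_x}{m_P}$. By \eqref{eq:slack}, $v_x=\ip{w_x}{V+2f-2m_P}$ on $\mc X^*$ for every $f\in\mc F$. Hence
\begin{align}
A_0(P)=\frac{\|\Pi(f-m_P)\|^2}{2V}\le A(P),\qquad A_1(P)=\frac{\|\Pi m_P\|^2}{2V}\le\frac{\eta(P)}2 .\label{eq:A01}
\end{align}
If $\mc X^\dagger=\mc X^*$, every constraint in \eqref{eq:F} is tight, so $\mc F=f+\ker\Pi$ and $A_0=A$. Together with Theorem~\ref{thm:C}, this proves (iii).

Let $P_0$ attain $S$, let $P_1\in\mc P^*$ be nonsingular, and put $P_\beta=(1-\beta)P_0+\beta P_1$. The function $\eta$ is convex, and $S(\cdot)$ is concave by \eqref{eq:G}. Thus $1-\eta(P_\beta)\ge c\beta$ and $S(P_\beta)\ge S-O(\beta)$. Theorem~\ref{thm:A} with $\beta=(1+|t|)^{-2}$ gives
\begin{align}
\zeta(n,\epsilon_n)\ge\tfrac12\log n+St^2-\log(1+|t|)-O(r).\label{eq:logloss}
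\end{align}
If $P_0$ is nonsingular, we use $P_0$ itself and lose no logarithm. Together with Theorem~\ref{thm:C}, this proves (i).

By \eqref{eq:A01}, $S(P)$ is at least the maximand in \eqref{eq:Slow}, so $\underline S\le S$. If a maximizer in \eqref{eq:Slow} is nonsingular, Theorem~\ref{thm:A} at that maximizer gives \eqref{eq:ykeA}. If $\underline S<S$, we use $P_\beta$ with a small fixed $\beta$. In the remaining case we use \eqref{eq:logloss}. This proves (ii).\hfill\IEEEQED

\section{Conclusion}
The third-order bounds of \cite{yke} follow from one quantile estimate and the geometry of the polyhedron $\mc F$. Projecting onto $\mc F$ gives the input distribution for the random code, and a minimax point of $\mc F$ gives the three output distributions for the converse. The two bounds meet, which identifies the channel skewness of every nonsingular DMC with $V_{\min}>0$. The method does not determine the $O(1)$ term studied in \cite{moulin}.

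\appendices
\section{Proof of Lemma \ref{lem:quant}}\label{app:quant}
In this appendix, constants depend only on $B$. Each summand has variance at most $B$, so $\sigma=O(\sqrt n)$. Replacing $t$ by $t\pm n^{-1/2}$ moves $Q(t)$ by at least $\delta$, moves $z$ by $O(1)$, and changes $\Delta$ by a bounded factor. It therefore suffices to prove \eqref{eq:quant} with $\delta=0$ for every real $t$.

Assume $\mu=0$, and let $\Lambda(\theta)=\log\E e^{\theta Z}$. On $|\theta|\le\frac12$, regularity gives $|\Lambda'''|\le B\Lambda''$ and $|\Lambda''''|\le3B\Lambda''$. In particular, $\Lambda''(\theta)=\sigma^2e^{O(|\theta|)}$. Let $K_0$ be a large constant, fixed below.

\textbf{Case 1:} $\sigma\le K_0(1+|t|)$. Here $\Lambda(\pm\frac12)=O(1+t^2)$. Since $Q(|t|)\ge\phi(|t|+1)$, Chernoff's bound gives $\Prob{|Z|\ge a}\le Q(|t|)$ for some $a=O(1+t^2)$. Also $z=O(1+t^2)$ and $\Delta\ge cK(1+t^2)$, so \eqref{eq:quant} holds for large $K$.

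\textbf{Case 2:} $\sigma>K_0(1+|t|)$. Define $\omega=\omega(\theta)$, with the sign of $\theta$, by
\begin{align}
\frac{\omega^2}2=\theta\Lambda'(\theta)-\Lambda(\theta)=\int_0^\theta a\Lambda''(a)\,da .\label{eq:omega}
\end{align}
Then $\omega$ is continuous and $\omega=\theta\sigma e^{O(|\theta|)}$. We show that, for $|\theta|\le\frac12$,
\begin{align}
\Prob{Z\le\Lambda'(\theta)}=Q(-\omega)+O\big(\phi(\omega)/\sigma\big).\label{eq:LR}
\end{align}
For $\theta=0$ this is \eqref{eq:BE}. Let $\theta>0$, and put $R(a)=\int_0^\infty e^{-av}\phi(v)\,dv=e^{a^2/2}Q(a)$. Under the law tilted by $e^{\theta Z}$, the summands are still independent, and $Z$ has mean $\Lambda'(\theta)$ and variance $\Lambda''(\theta)$. By \eqref{eq:BE},
\begin{align*}
\Prob{Z>\Lambda'(\theta)}=e^{-\omega^2/2}\,\E_\theta\big[e^{-\theta(Z-\Lambda'(\theta))}1\{Z>\Lambda'(\theta)\}\big]=e^{-\omega^2/2}\big(R(\omega_1)+O(1/\sigma)\big),
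\end{align*}
where $\omega_1=\theta\sqrt{\Lambda''(\theta)}=\theta\sigma e^{O(\theta)}$. Since $|R'(a)|\le a^{-2}$,
\begin{align*}
|R(\omega_1)-R(\omega)|\le|1/\omega_1-1/\omega|=O(1/\sigma).
\end{align*}
This proves \eqref{eq:LR} for $\theta>0$. For $\theta<0$, apply the same computation to the lower tail.

Let $\omega_\pm=-t\pm K_1/\sigma$. If $K_0$ is large in terms of $K_1$, then $\omega_\pm=\omega(\theta_\pm)$ for some small $\theta_\pm$, and $\phi$ varies by a factor of at most $2$ on $[\omega_-,\omega_+]$. Hence $|Q(-\omega_\pm)-Q(t)|\ge K_1\phi(\omega_\pm)/(2\sigma)$. Fix $K_1$ so that this exceeds the error in \eqref{eq:LR}, and then fix $K_0$. We obtain
\begin{align*}
\Prob{Z\le\Lambda'(\theta_-)}\le Q(t)\le\Prob{Z\le\Lambda'(\theta_+)}.
\end{align*}
Taylor expansion in \eqref{eq:omega} gives $\sigma\omega=\theta\sigma^2+\frac13\theta^2\kappa+O(|\theta|^3\sigma^2)$. Therefore
\begin{align*}
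\Lambda'(\theta)=\theta\sigma^2+\tfrac12\theta^2\kappa+O(|\theta|^3\sigma^2)=\sigma\omega+\frac\kappa{6\sigma^2}\omega^2+O(|\omega|^3/\sigma).
\end{align*}
So $\Lambda'(\theta_\pm)=z+O(1+|t|^3/\sigma)$, as required.\hfill\IEEEQED

\section{The Two Provisos Are Necessary}\label{app:ex}
Nothing in this appendix is used in the proofs above.

\subsection{A Counterexample to \eqref{eq:ykeC}}
Let $p\in(0,\frac12)$ have binary entropy $\log\frac32$, and take
\begin{align*}
W_1=\tfrac12(1-p,1-p,p,p),\qquad W_2=\tfrac12(p,p,1-p,1-p),\qquad W_3=\tfrac13(1,1,1,0).
\end{align*}
Each row has divergence $\log\frac43$ from the uniform distribution, and $P=(\frac12,\frac12,0)$ is the only input that induces the uniform output. So $q^*$ is uniform, $\mc X^\dagger=\{1,2,3\}$, and $\mc X^*=\{1,2\}$. Moreover $m_P=0$, $V_1=V_2=V>0$, and $V_3=0$. The channel is nonsingular, and $A_0=A_1=0$.

For $s=-1$, the set $\mc F$ consists of the functions $(a,-a,b,-b)$ with $b\le-3V/2$. Hence $A=9V/16$ and $S=\overline S+9V/16$. By Theorem~\ref{thm:A}, the bound \eqref{eq:ykeC} fails for $\epsilon_n=1/n$. The step of \cite{yke} that breaks is the saddlepoint identity in its Lemma~6, applied to perturbations that put mass on the letter $3$.

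\subsection{A Counterexample to \eqref{eq:ykeA}}
Let $b=\log512>6$. An input consists of a sign $a\in\{\pm1\}$ and a word of four symbols from an alphabet of size $512$. The channel draws a state $\Sigma$, equal to $2$ with probability $\frac13$ and to $-1$ otherwise. It outputs $\Sigma$ and a word whose first $2+a\Sigma$ symbols are copied from the input, the others being independent and uniform.

Under $q^*$ the output word is uniform, and $\imath=(2+a\Sigma)b$. Every letter has $D_x=C=2b$, $V_x=V=2b^2$, and $T_x=2ab^3$. The uniform input distribution is nonsingular, so the channel is too. The uniform distribution on the inputs with $a=1$ has $\eta=1$, and it shows that $\underline S\ge b/6$.

Take $t=n^{1/6}$, so that $r=2$. We contradict \eqref{eq:ykeA} by proving
\begin{align}
\zeta(n,\epsilon_n)\le0.4\log n+\tfrac b6t^2+O(1).\label{eq:ex2}
\end{align}

Let $q\propto q^*e^{\lambda b\Sigma}$. For a codeword with $k$ signs equal to $-1$, put $N=b\sum_i\Sigma_i$ and $N_-=b\sum_{i:a_i=-1}\Sigma_i$. Then
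\begin{align}
L\triangleq\log\frac{W^n(\mb Y|\mb x)}{q^n(\mb Y)}=nC+\tfrac12t^2+(1-\lambda)N-2N_-+O(1),\label{eq:L}
\end{align}
where the $O(1)$ term is deterministic. With $\bar a=1-2k/n$, the variance of $L$ is $nV(1-2\lambda\bar a+\lambda^2)$ and its third central moment is $2nb^3(\bar a+O(|\lambda|))$. Lemma~\ref{lem:quant} therefore gives a threshold $\gamma=nC-t\sqrt{nV}+(\frac b6-\frac12)t^2+O(1)$, the same for all codewords, with
\begin{align}
\Prob{L\le\gamma-2\big(\tfrac b6-1\big)t^2k/n}\ge\epsilon_n+\delta .\label{eq:exq}
\end{align}
Put $\gamma'=\gamma-0.1\log n$ and $\mc E=\{|N+t\sqrt{nV}|\le n^{0.4}\}$. By \eqref{eq:BE}, $q^n(\mc E)=O(n^{-0.1})$. We show that every codeword, with decoding set $\mc D$, satisfies
\begin{align}
W^n(\mc D|\mb x)\le1-\epsilon_n-\delta/2+e^{\gamma'}q^n(\mc D)+e^\gamma q^n(\mc D\cap\mc E).\label{eq:exD}
\end{align}
Averaging \eqref{eq:exD} over the messages gives $M=O(e^\gamma n^{-0.1}/\delta)$, which is \eqref{eq:ex2}.

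If $k>n^{0.7}$, then $t^2k/n>n^{1/30}$. So \eqref{eq:exq} gives $\Prob{L\le\gamma'}\ge\epsilon_n+\delta$, and \eqref{eq:exD} follows as in \eqref{eq:oneshot}.

If $k\le n^{0.7}$, it suffices by \eqref{eq:exq} to show that the event $\{\gamma'<L\le\gamma\}\setminus\mc E$ has probability at most $\delta/2$. On this event, \eqref{eq:L} forces $|N_-|\ge n^{0.4}/3$. Since $\lambda<0$, its probability is at most
\begin{align*}
\E\big[e^{\lambda(L-\gamma)}\big]\ \mathbb P_\lambda\big[|N_-|\ge n^{0.4}/3\big],
\end{align*}
where $\mathbb P_\lambda$ is the law tilted by $e^{\lambda L}$. Expanding the cumulant generating function shows that the first factor is $e^{-t^2/2+O(1)}$. Under $\mathbb P_\lambda$, the variable $N_-$ is a sum of $k$ independent bounded terms with total mean $O(|\lambda|k)=o(n^{0.4})$. By Hoeffding's inequality, the second factor is at most $2e^{-cn^{0.1}}$. The product is $o(\delta)$, which proves \eqref{eq:exD}.

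\end{document}
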